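\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=\rm{(\arabic*)}, ref=(\arabic*)}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bg}{\mathbf{g}}

\title{On solvable groups generated by bireversible automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in a group generated by a bireversible Mealy automaton, every locally nilpotent normal subgroup is locally finite. In particular, no such automaton generates an infinite torsion-free solvable group. We then determine, up to finite index, all the metabelian groups generated by bireversible automata.
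\end{abstract}

\maketitle

\section{Introduction}

Bireversible Mealy automata describe commensurators of free groups \cite{MNS00} and lattices in products of two trees \cite{GM05}. The groups that they generate, which we call \emph{bireversible groups}, include free groups and groups with Kazhdan's property (T) \cite{GM05}. Deciding which groups are bireversible is a basic open problem of the subject; see \cite{Fra25}.

The problem is already interesting for solvable groups. The first infinite solvable example was the lamplighter group $(\ZZ/3\ZZ)\wr\ZZ$ \cite{BDR16}. After work of Skipper and Steinberg \cite{SS20}, Francoeur \cite{Fra23} realised $E\wr \ZZ$ for every non-trivial finite abelian group $E$, and Caprace and Vast \cite{CV26} recently built bireversible automata from affine arithmetic groups. In the other direction, infinite virtually nilpotent groups are not bireversible \cite{Kli17,FM21}. Francoeur \cite{Fra25} found further obstructions, proving in particular that cyclic subgroups of bireversible groups are undistorted. This excludes the Baumslag--Solitar groups $BS(1,n)$, but says nothing about a group such as $\ZZ\wr\ZZ$. To our knowledge, it was not known whether an infinite solvable bireversible group can be torsion-free. We prove that it cannot, as a consequence of the following theorem.

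\begin{thm}\label{thm:Radical}
Let $G$ be a bireversible group. Then every locally nilpotent normal subgroup of $G$ is locally finite.
\end{thm}

\begin{cor}\label{cor:Solvable}
Let $G$ be a bireversible group.
\begin{enumerate}
\item Every infinite solvable normal subgroup of $G$ contains an infinite locally finite subgroup that is normal in $G$.
\item If $G$ is virtually solvable and virtually torsion-free, then $G$ is finite.
\item If $G$ is linear in characteristic zero, then its solvable normal subgroups are finite, and $G$ is either finite or contains a non-abelian free subgroup.
\end{enumerate}
\end{cor}

Thus $\ZZ\wr\ZZ$, the free solvable groups and the groups $\ZZ^n\rtimes \mathrm{GL}_n(\ZZ)$ are not bireversible. The hypothesis cannot be weakened to ``invertible and reversible'', since automata of this kind generate solvable Baumslag--Solitar groups \cite{BS06}.

For metabelian groups, we obtain a complete answer up to finite index. Let us call a group $B\rtimes\Gamma$ an \emph{extended lamplighter group} if $\Gamma$ is a finitely generated free abelian group acting faithfully on the abelian group $B$, and if there are an element $t\in\Gamma$ and a non-trivial finite abelian group $E$ such that $B\cong E[t^{\pm1}]$ as a $\ZZ[t^{\pm1}]$-module. In other words, $B\rtimes\langle t\rangle$ is the lamplighter group $E\wr\ZZ$.

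\begin{thm}\label{thm:Metabelian}
Every infinite virtually metabelian bireversible group has a subgroup of finite index that is an extended lamplighter group. Conversely, every extended lamplighter group is bireversible.
\end{thm}

The idea behind Theorem \ref{thm:Radical} is due to Francoeur and Mitrofanov \cite{FM21}. They observed that the orbit of a periodic word under the dual automaton is described by finitely many local conditions, and that a relation between words of this orbit can be transported to any position. Unless there is a free subsemigroup, this forces the element under consideration to have finite order. Their free subsemigroup lies somewhere in the ambient semigroup. We show that the argument can be run using only certain special words, whose values stay in a prescribed subgroup.

\subsection*{Organisation of the paper}
Section \ref{sec:Preliminaries} collects the facts about automata and radicals that we need. In Section \ref{sec:Orbits}, we recall the description of the orbit of a periodic word and construct the special words. In Section \ref{sec:Free}, we use them to find free subsemigroups inside subgroups, and we deduce Theorem \ref{thm:Radical} and Corollary \ref{cor:Solvable}. Section \ref{sec:Metabelian} contains the proof of Theorem \ref{thm:Metabelian}. The classification of solvable bireversible groups of higher derived length remains open, and we discuss it in Section \ref{sec:Outlook}.

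\section{Preliminaries}\label{sec:Preliminaries}

\subsection{Mealy automata}

A \emph{Mealy automaton} $\MM=(Q,A,\tau)$ consists of a finite set of states $Q$, a finite alphabet $A$ and a map $\tau\colon Q\times A\to A\times Q$. We will use right actions, and accordingly write $\tau(q,a)=(a\cdot q,\,q@a)$.

\begin{defn}
The automaton $\MM$ is \emph{bireversible} if the maps $a\mapsto a\cdot q$ for $q\in Q$, the maps $q\mapsto q@a$ for $a\in A$, and the map $\tau$ are all bijections.
\end{defn}

Each state then permutes the set $A^*$ of finite words by the rule $(av)\cdot q=(a\cdot q)(v\cdot(q@a))$. The \emph{group generated by $\MM$} is the group $G$ generated by these permutations. For $g\in G$ and $u\in A^*$, the \emph{section} $g@u\in G$ is defined by $(uv)\cdot g=(u\cdot g)(v\cdot(g@u))$. We have
\begin{equation}\label{eq:Sections}
(gh)@u=(g@u)\,(h@(u\cdot g)),\qquad (g@u)@v=g@(uv).
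\end{equation}

\begin{notation}
Until Section \ref{subsec:Realisation}, $G$ is the group generated by a bireversible automaton $\MM=(Q,A,\tau)$. We write $S=Q\sqcup Q^{-1}$, and $|g|$ is the word length of $g\in G$ with respect to $S$. The stabiliser of $u\in A^*$ in $G$, which has finite index, is denoted by $\St(u)$. By \eqref{eq:Sections}, the map
\[\psi_u\colon\St(u)\to G,\qquad \psi_u(g)=g@u,\]
is a homomorphism.
\end{notation}

The next lemma is a form of the standard link between bireversible automata and commensurators \cite{MNS00,Fra25}.

\begin{lemma}\label{lemma:Isometry}
For every $u\in A^*$, the map $g\mapsto g@u$ is a bijection of $G$ that preserves word length. The homomorphism $\psi_u$ is injective and its image has finite index.
\end{lemma}

\begin{proof}
For the first claim, we may assume that $u$ is a letter $a$. The map $q\mapsto q@(a\cdot q^{-1})$ is injective on $Q$, because $\tau$ is injective and $\tau(q,a\cdot q^{-1})=(a,q@(a\cdot q^{-1}))$. Since $q^{-1}@a=(q@(a\cdot q^{-1}))^{-1}$, it follows that $s\mapsto s@a$ permutes $S$. The map
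\[s_1s_2\dots s_n\mapsto (s_1@a)\,(s_2@(a\cdot s_1))\dots (s_n@(a\cdot s_1\cdots s_{n-1}))\]
is then injective on $S^n$, as one recovers $s_1,s_2,\dots$ in turn. It is therefore a permutation of $S^n$. Hence $g\mapsto g@a$ maps each ball of $G$ centred at the identity onto itself. These balls are finite, so the first claim follows.

In particular, $\psi_u$ is injective. Finally, the image of a coset $\St(u)c$ under $g\mapsto g@u$ is $\psi_u(\St(u))(c@u)$, so finitely many cosets of $\psi_u(\St(u))$ cover $G$.
\end{proof}

\subsection{Stable subgroups}

\begin{defn}
A subgroup $R\leq G$ is \emph{stable} if, for every $u\in A^*$ and every $h\in R\cap\St(u)$, some positive power of $h@u$ belongs to $R$.
\end{defn}

By the Hirsch--Plotkin theorem \cite[Section 12.1]{Rob96}, every group $K$ has a largest locally nilpotent normal subgroup $\HP(K)$, which is characteristic.

\begin{lemma}\label{lemma:Stable}
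Let $K\leq G$ have finite index and let $N$ be a locally nilpotent normal subgroup of $K$. Then every element of $N$ has a positive power in $\HP(G)$. Moreover, $\HP(G)$ is stable.
\end{lemma}

\begin{proof}
Let $K_0\leq K$ be a normal subgroup of finite index in $G$. Then $N\cap K_0\leq \HP(K_0)$. The latter group is normal in $G$, so it is contained in $\HP(G)$. This proves the first claim. For the second, take $K=\psi_u(\St(u))$ and $N=\psi_u(\HP(G)\cap\St(u))$, which is allowed by Lemma \ref{lemma:Isometry}.
\end{proof}

\section{Orbits of periodic words}\label{sec:Orbits}

\subsection{The language of an element}

Let us fix $g\in G$ and set $\Sigma=\{g@u\mid u\in A^*\}$. This set is finite by Lemma \ref{lemma:Isometry}, and we regard it as a new alphabet. The \emph{value} $[w]\in G$ of a word $w\in\Sigma^*$ is the product of its letters. To tell words and elements apart, we write $\bg^n$ for the word consisting of $n$ copies of the letter $g$. A \emph{subword} always consists of consecutive letters.

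For $w=s_1\dots s_n\in\Sigma^n$ and $u\in A^*$, we define
\[w@u=(s_1@u)\,(s_2@(u\cdot s_1))\dots(s_n@(u\cdot s_1\cdots s_{n-1}))\in\Sigma^n.\]
By \eqref{eq:Sections}, this is a right action of the monoid $A^*$, and
\begin{equation}\label{eq:Words}
[w@u]=[w]@u,\qquad (ww')@u=(w@u)\,(w'@(u\cdot[w])).
\end{equation}
As in the proof of Lemma \ref{lemma:Isometry}, each $u$ permutes the finite set $\Sigma^n$. These permutations therefore form a group. They also preserve the length of the longest common prefix of two words.

Let $L_n$ be the orbit of $\bg^n$, and let $L=\bigcup_n L_n$. By \eqref{eq:Words}, $L$ is closed under taking subwords. We call a letter $x\in \Sigma$ a \emph{continuation} of $w\in L$ if $wx\in L$. The next two lemmas come from \cite{FM21}; we include their short proofs.

\begin{lemma}\label{lemma:SFT}
There exist integers $T,d\geq1$ with the following properties.
\begin{enumerate}
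\item Every word of $L$ of length at least $T$ has exactly $d$ continuations.
\item A word of length at least $T+1$ belongs to $L$ as soon as all its subwords of length $T+1$ do.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $L_n$ is a single orbit, all its words have the same number $d_n\geq 1$ of continuations. A continuation of a word is also a continuation of each of its suffixes, so $d_{n+1}\leq d_n$. Hence there are $T$ and $d$ such that $d_n=d$ for all $n\geq T$. A word of $L$ of length at least $T$ then has the same continuations as its suffix of length $T$. The second property follows by induction on the length.
\end{proof}

\begin{lemma}\label{lemma:FiniteOrder}
If the number of values of words of $L_n$ is bounded independently of $n$, then $g$ has finite order.
\end{lemma}

\begin{proof}
These values are exactly the sections of $g^n$. Thus all the positive powers of $g$ are defined by automata over $A$ with a bounded number of states. There are finitely many such transformations, so two of the powers are equal.
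\end{proof}

\subsection{Words with values in a stable subgroup}

Suppose now that $g$ lies in a stable subgroup $R$. There is no reason for the sections of $g$ to lie in $R$. We can nevertheless find a large supply of words of $L$ whose values do.

\begin{lemma}\label{lemma:Return}
Every $w\in L$ is a prefix of a non-empty word $c$ such that $[c]\in R$ and $c^k\in L$ for all $k\geq1$.
\end{lemma}

\begin{proof}
Write $w=\bg^n@u$. Some positive power of $g$ fixes $u$. Since $R$ is stable and $\psi_u$ is a homomorphism, we can choose $m>n$ such that $g^m\in\St(u)$ and $g^m@u\in R$. The word $c=\bg^m@u$ begins with $w$ and has value $g^m@u$. By \eqref{eq:Words}, we have $c^k=\bg^{mk}@u\in L$.
\end{proof}

Let $T$ and $d$ be as in Lemma \ref{lemma:SFT}. Fix $v\in L_T$, and let $x_1,\dots,x_d$ be its continuations.

\begin{lemma}\label{lemma:Cycles}
There exist words $c_1,\dots,c_d$ of the same length such that $c_i$ begins with $vx_i$, $[c_i]\in R$, and every concatenation of the words $c_1,\dots,c_d$ belongs to $L$.
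\end{lemma}

\begin{proof}
Apply Lemma \ref{lemma:Return} to each $vx_i$, and replace the resulting words by powers of a common length. They all begin with $v$. Hence, in any concatenation of them, a subword of length $T+1$ that starts inside an occurrence of $c_i$ is a subword of $c_iv$. As $c_iv$ is a prefix of $c_i^2\in L$, Lemma \ref{lemma:SFT} applies.
\end{proof}

\section{Free subsemigroups}\label{sec:Free}

This section is devoted to the following relative version of the theorem of \cite{FM21}.

\begin{prop}\label{prop:Relative}
A stable subgroup of $G$ that contains an element of infinite order contains a free subsemigroup of rank two.
\end{prop}

\subsection{Proof of Proposition \ref{prop:Relative}}

Let $R$ be a stable subgroup with no free subsemigroup of rank two, and let $g\in R$. We will prove that $g$ has finite order. We keep the notation of Section \ref{sec:Orbits}, and denote by $C^*$ the set of concatenations of $c_1,\dots,c_d$. Thus $C^*\subseteq L$, and the values of the words of $C^*$ lie in $R$.

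\begin{lemma}\label{lemma:Relation}
There exist words $y_i\in c_iC^*$, for $1\leq i\leq d$, that all have the same length and the same value.
\end{lemma}

\begin{proof}
We construct $y_1,\dots,y_k$ by induction on $k$, starting from $y_1=c_1$. Suppose that this is done for some $k<d$, and let $z$ be the power of $c_{k+1}$ of the same length as $y_k$. The elements $[y_k]$ and $[z]$ of $R$ do not freely generate a semigroup. So there are two distinct words $W,W'$ in two symbols $Y,Z$ that take the same value when $Y$ and $Z$ are replaced by $[y_k]$ and $[z]$. Since $G$ is a group, we may cancel their longest common prefix.

If both words remain non-empty, consider $WW'$ and $W'W$. If instead $W'$, say, is now empty, let $X$ be the symbol with which $W$ does not begin, and consider $WX$ and $XW$. In each case we have two words with the same length and the same value, one beginning with $Y$ and the other with $Z$.

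Hence there are $p,p'\in C^*$ such that $y_kp$ and $zp'$ have the same length and the same value. The words $y_1p,\dots,y_kp,zp'$ complete the induction.
\end{proof}

Let $m\geq T+1$ be the common length of the words $y_i$. We now transport the relations between them to an arbitrary position in an arbitrary word of $L$.

\begin{lemma}\label{lemma:Changing}
Let $w\in L_n$, let $p$ be a prefix of $w$ of length $j$ with $T\leq j\leq n-m+T$, and let $x$ be a continuation of $p$. Then there exists $w'\in L_n$ that begins with $px$ and satisfies $[w']=[w]$.
\end{lemma}

\begin{proof}
Let $e$ be a suffix of length $j-T$ of a power of $c_1$, and let $f$ be a prefix of length $n-m+T-j$ of a power of $c_1$. The words $w_i=ey_if$ are subwords of words of $C^*$, so they belong to $L_n$. They have the same value and share the prefix $ev$ of length $j$. Their letters in position $j+1$ are $x_1,\dots,x_d$.

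Since $L_n$ is an orbit, there exists $u\in A^*$ with $w_1@u=w$. By \eqref{eq:Words}, all the words $w_i@u\in L_n$ have value $[w]$. They all begin with $p$, and their letters in position $j+1$ are pairwise distinct. As $p$ has only $d$ continuations, one of these letters is $x$.
\end{proof}

Let $n\geq m$. For each $p\in L_T$, choose a word $w_p\in L_n$ beginning with $p$. Take any $w\in L_n$, and let $p$ be its prefix of length $T$. Applying Lemma \ref{lemma:Changing} for $j=T,T+1,\dots,n-m+T$ in turn, we obtain a word with the same value as $w$ that agrees with $w_p$ on at least its first $n-m$ letters. Consequently, the words of $L_n$ take at most $|\Sigma|^{T+m}$ values. By Lemma \ref{lemma:FiniteOrder}, $g$ has finite order. \qed

\subsection{Proofs of Theorem \ref{thm:Radical} and Corollary \ref{cor:Solvable}}

\subsubsection*{Proof of Theorem \ref{thm:Radical}}
The subgroup $\HP(G)$ is stable by Lemma \ref{lemma:Stable}. It has no free subsemigroup of rank two, because finitely generated nilpotent groups have polynomial growth. By Proposition \ref{prop:Relative}, it is a torsion group. Finitely generated nilpotent torsion groups are finite, so $\HP(G)$ is locally finite. \qed

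\subsubsection*{Proof of Corollary \ref{cor:Solvable}}
Let $N$ be an infinite solvable normal subgroup of $G$. The Fitting subgroup of a solvable group contains its own centraliser \cite[5.4.4]{Rob96}, so it is infinite if the group is. Hence $\HP(N)$ is infinite. It is normal in $G$, and therefore locally finite by Theorem \ref{thm:Radical}. This proves (1).

A virtually torsion-free group has no infinite torsion subgroup, so (2) follows from (1). Finitely generated linear groups in characteristic zero are virtually torsion-free by Selberg's lemma. They are virtually solvable or contain a non-abelian free subgroup by the Tits alternative \cite{Tits72}. This gives (3). \qed

\section{Metabelian groups}\label{sec:Metabelian}

We use freely the standard results of commutative algebra, for which we refer to \cite{Eis95}. The \emph{dimension} of a finitely generated module is the Krull dimension of the ring modulo the annihilator of the module.

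\subsection{The torsion subgroup}

Suppose that the bireversible group $G$ is infinite and virtually metabelian. Let $G_0$ be a metabelian subgroup of finite index and let $B=[G_0,G_0]$. Choose a subgroup $G_1$ of finite index in $G_0$, containing $B$, such that $\Gamma=G_1/B$ is free abelian. Let $\pi\colon G_1\to\Gamma$ be the projection. Since $G_0$ is finitely generated, $B$ is a finitely generated $\ZZ[\Gamma]$-module under conjugation. We write it additively.

\begin{lemma}\label{lemma:Faithful}
The group $B$ has finite exponent and is the set of torsion elements of $G_1$. The group $\Gamma$ is non-trivial and acts faithfully on every submodule of finite index in $B$. In particular, $B$ is infinite.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:Stable} and Theorem \ref{thm:Radical}, every nilpotent normal subgroup of $G_1$ is a torsion group. This applies to $B$, and gives the first sentence. If $\Gamma$ were trivial, then $B$, and hence $G$, would be finite.

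Suppose that $\gamma\in\Gamma\setminus\{1\}$ acts trivially on a submodule $B'$ of finite index. Passing to a power, we may assume that it also acts trivially on $B/B'$. Then $\pi^{-1}(\langle\gamma\rangle)$ is a nilpotent normal subgroup of $G_1$ that is not a torsion group, a contradiction. Applying this to $B'=0$ shows that $B$ is infinite.
\end{proof}

For $a\in A$, set
\[D_a=\{h\in G_1\cap\St(a)\mid h@a\in G_1\},\qquad B_a=B\cap D_a.\]
By Lemma \ref{lemma:Isometry}, $\psi_a$ is an isomorphism from $D_a$ onto $\psi_a(D_a)$, and both groups have finite index in $G_1$. It maps the torsion subgroup $B_a$ onto $B\cap\psi_a(D_a)$. It therefore induces an isomorphism $\theta_a$ between two subgroups of finite index in $\Gamma$, and
\begin{equation}\label{eq:Semilinear}
\psi_a(\gamma b)=\theta_a(\gamma)\,\psi_a(b)\qquad\text{for }\gamma\in\pi(D_a),\ b\in B_a.
\end{equation}
We extend $\theta_a$ to a linear automorphism of $\Gamma\otimes\mathbb{Q}$ and of $\Gamma\otimes\mathbb{R}$.

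The polytope in the next proof is the unit ball of a stable norm, as in \cite{Bur92}.

\begin{lemma}\label{lemma:FiniteGroup}
The group $\Theta$ generated by the maps $\theta_a$, $a\in A$, is finite.
\end{lemma}

\begin{proof}
In this proof, we write $\Gamma$ additively. Let $X$ be the Schreier graph of the right cosets of $G_1$ in $G$ with respect to $S$. Choose a representative $r(x)$ of each coset $x$, with $r(G_1)=1$. Give the edge from $x$ to $xs$ the weight $\pi(r(x)\,s\,r(xs)^{-1})$. A closed path based at $x$ whose label represents $k\in G$ then has total weight $\pi(r(x)\,k\,r(x)^{-1})$.

Let $\Pi\subset\Gamma\otimes\mathbb{R}$ be the convex hull of $0$ and of the mean weights of the non-empty closed paths of length at most $|X|$. This is a polytope. Every closed path decomposes into closed paths of length at most $|X|$, so
\[\pi(h)\in |h|\,\Pi\qquad\text{for all }h\in G_1.\]
In particular, the vertices of $\Pi$ span $\Gamma\otimes\mathbb{R}$.

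Let $\xi$ be one of the mean weights, coming from a path of length $n$. Then $n\xi=\pi(h)$ for an element $h\in G_1$ that is conjugate in $G$ to an element of length at most $n$. So there is a constant $\kappa$ with $|h^j|\leq jn+\kappa$ for all $j\geq1$. For infinitely many $j$, we have $h^j\in D_a$. As $\psi_a$ preserves length, these $j$ satisfy
\[jn\,\theta_a(\xi)=\pi(\psi_a(h^j))\in(jn+\kappa)\,\Pi.\]
Letting $j$ tend to infinity gives $\theta_a(\xi)\in\Pi$. The same argument applies to $\psi_a^{-1}$, so $\theta_a(\Pi)=\Pi$. Thus $\Theta$ acts faithfully on the finite set of vertices of $\Pi$.
\end{proof}

\subsection{The dimension of the torsion subgroup}

\begin{prop}\label{prop:Dimension}
The $\ZZ[\Gamma]$-module $B$ has dimension at most one.
\end{prop}

\begin{proof}
By Lemma \ref{lemma:FiniteGroup}, there is a $\Theta$-invariant subgroup $\Gamma_1$ of finite index in $\Gamma$ that is contained in every $\pi(D_a)$. Let $\Lambda=\ZZ[\Gamma_1]^\Theta$ be the ring of invariants. By Noether's theorem, $\Lambda$ is a finitely generated ring and $\ZZ[\Gamma]$ is a finite $\Lambda$-module. So $B$ is finitely generated over $\Lambda$, with the same dimension as over $\ZZ[\Gamma]$. Each $B_a$ is a $\Lambda$-submodule of finite index, and $\psi_a\colon B_a\to B$ is $\Lambda$-linear by \eqref{eq:Semilinear}.

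Suppose that $B$ has dimension $r\geq2$. Having finite exponent, $B$ has a finite filtration whose quotients embed in the submodules $B[p]=\{b\in B\mid pb=0\}$, with $p$ prime. Hence $N=B[p]$ has dimension $r$ for some $p$. By Noether normalisation, $\Lambda/\Ann(N)$ is finite over a polynomial subring $P=\FF_p[X_1,\dots,X_r]$. Then $N$ is a finitely generated faithful $P$-module. The submodule $N'=N\cap\bigcap_a B_a$ has finite index in $N$, and each $\psi_a\colon N'\to N$ is $P$-linear.

Let $W\neq0$ be the vector space obtained by extending the scalars of $N$ to the fraction field of $P$. We denote by $y\mapsto\bar y$ the natural map $N\to W$. Since $N/N'$ is finite, $\overline{N'}$ spans $W$, and $\psi_a$ induces an endomorphism $\bar\psi_a$ of $W$ with $\bar\psi_a(\overline{N'})\subseteq\overline N$. Consider the reflexive hull
\[\widetilde N=\bigcap_{\mathfrak q}\overline N_{\mathfrak q}\subseteq W,\]
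where $\mathfrak q$ runs over the prime ideals of height one in $P$. It contains $\overline N$. It is finitely generated, because $\overline N$ lies in a finitely generated free submodule $F$ of $W$, and $F=\bigcap_{\mathfrak q}F_{\mathfrak q}$ as $P$ is factorial.

Since $r\geq2$, every $P/\mathfrak q$ is infinite. Finite modules therefore vanish when localised at $\mathfrak q$, and $\overline{N'}_{\mathfrak q}=\overline N_{\mathfrak q}$. It follows that $\bar\psi_a(\widetilde N)\subseteq\widetilde N$ for all $a\in A$.

Choose non-zero elements $f,h\in P$ such that $f$ annihilates the $P$-torsion submodule of $N$ and $h\widetilde N\subseteq\overline{N'}$. Set
\[K=\{fy\mid y\in N',\ \bar y\in h\widetilde N\}\subseteq N'.\]
Its image in $W$ is $fh\widetilde N$, so $K\neq0$. Let $y\in N'$ with $\bar y\in h\widetilde N$. Then $\overline{\psi_a(y)}\in h\widetilde N$, so $\overline{\psi_a(y)}=\bar y'$ for some $y'\in N'$. The difference $\psi_a(y)-y'$ is a torsion element, whence $\psi_a(fy)=fy'\in K$.

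Thus the elements of $K$ fix every letter of $A$, and all their sections lie in $K$. By induction, they fix every word of $A^*$. This contradicts $K\neq0$.
\end{proof}

\subsection{Proof of the first part of Theorem \ref{thm:Metabelian}}

Let $e$ be the exponent of $B$.

\begin{lemma}\label{lemma:OneVariable}
There exists $t\in\Gamma\setminus\{1\}$ such that $B$ is finitely generated over $\ZZ[t^{\pm1}]$.
\end{lemma}

\begin{proof}
The module $B$ has a finite filtration with quotients $D=\ZZ[\Gamma]/\mathfrak p$, where the ideals $\mathfrak p$ are prime. By Proposition \ref{prop:Dimension}, each such $D$ is either finite or a domain of dimension one and of prime characteristic $p$. In the second case, its fraction field is a function field in one variable over a finite field. Only finitely many places $\nu$ of this field are non-zero on the finitely generated group $\Gamma$.

Considering all the rings $D$, we obtain finitely many non-zero homomorphisms $\nu\colon\Gamma\to\ZZ$. Choose $t\neq1$ outside their kernels. A valuation ring of the fraction field of $D$ that contains $t$ and $t^{-1}$ then contains the image of $\Gamma$, and hence contains $D$. So $D$ is integral over the image of $\FF_p[t^{\pm1}]$, and is therefore a finite module over it.
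\end{proof}

\begin{lemma}\label{lemma:Lamps}
There is a $\ZZ[t^{\pm1}]$-submodule $B'$ of finite index in $B$ that is isomorphic to $E[t^{\pm1}]$, for some non-trivial finite abelian group $E$.
\end{lemma}

\begin{proof}
We may treat each primary component separately, so let us assume that $e$ is a power of a prime $p$. The localisation of $(\ZZ/e\ZZ)[t^{\pm1}]$ at the prime ideal $(p)$ is an Artinian local principal ideal ring with maximal ideal generated by $p$. The localisation of $B$ is thus a finite direct sum of cyclic modules, with annihilators $(p^{i_1}),\dots,(p^{i_k})$. After clearing denominators, we get a homomorphism
\[\bigoplus_{j=1}^k(\ZZ/p^{i_j}\ZZ)[t^{\pm1}]\longrightarrow B\]
that becomes an isomorphism upon localising. It is injective, since its source embeds in its localisation. Its cokernel is finitely generated and annihilated by $e$ and by a polynomial that is non-zero modulo $p$, so it is finite. Finally, $E\neq 0$ because $B$ is infinite.
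\end{proof}

Let $J\subseteq\ZZ[t^{\pm1}]$ be the annihilator of $B/B'$. Then $JB\subseteq B'$ is a $\ZZ[\Gamma]$-submodule of finite index in $B$. A subgroup of finite index in $\Gamma$ acts trivially on $B/JB$, and so preserves $B'$.

It remains to split the extension virtually. Let $\tilde t\in G_1$ be a lift of $t$, and let $C$ be its centraliser in $G_1$. The kernel and the cokernel of $t-1$ on $B$ are finitely generated over $\ZZ/e\ZZ$, hence finite. The finiteness of the kernel means that $C\cap B$ is finite. The finiteness of the cokernel means that the coset $\tilde tB$ is a union of finitely many $B$-conjugacy classes. These classes are permuted by $G_1$, and the stabiliser of the class of $\tilde t$ is $CB$. So $CB$ has finite index in $G_1$.

The group $C$ is finitely generated and has a finite commutator subgroup, so it is virtually abelian. Choose a free abelian subgroup $\Gamma'$ of finite index in $C$ that preserves $B'$. Then $B'\rtimes\Gamma'$ has finite index in $G$. By Lemma \ref{lemma:Faithful}, $\Gamma'$ acts faithfully on $JB$, and hence on $B'$. Some element of $\Gamma'$ acts as $t^n$ with $n\geq1$, and $B'\cong E^n[t^{\pm n}]$ over $\ZZ[t^{\pm n}]$. Therefore $B'\rtimes\Gamma'$ is an extended lamplighter group. \qed

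\subsection{Proof of the second part of Theorem \ref{thm:Metabelian}}\label{subsec:Realisation}

Let now $G=B\rtimes\Gamma$ be an extended lamplighter group, with $t\in\Gamma$ and $B=E[t^{\pm1}]$. Our automaton comes from multiplication by a rational function. This device is used for lamplighter groups in \cite{SS20,Fra23}; see also \cite{CV26}.

We embed $B$ diagonally in $\widehat B=E((t))\oplus E((t^{-1}))$, and set
\[V_j=t^jE[[t]]\oplus t^{-j-1}E[[t^{-1}]]\quad(j\in\ZZ),\qquad V=V_0.\]
The groups $V_j$ form a decreasing chain with finite quotients and with union $\widehat B$. We have $\widehat B=B\oplus V$. Indeed, the component in $B$ of a pair of series consists of the terms of negative degree of the first series and the terms of non-negative degree of the second.

Each $\gamma\in\Gamma$ commutes with $t$, so it acts on $B$ as a Laurent polynomial with coefficients in $\End(E)$. The action of $\Gamma$ thus extends to $\widehat B$, and $V_j\subseteq\gamma V$ for all large $j$. Let $\alpha$ act on $\widehat B$ as multiplication by
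\[\frac{1+t+t^2}{1+t^2}=\frac{1+t^{-1}+t^{-2}}{1+t^{-2}}.\]
This is a unit both in $\ZZ[[t]]$ and in $\ZZ[[t^{-1}]]$. So $\alpha$ is an automorphism that preserves every $V_j$ and commutes with $\Gamma$. Regarding $\langle\alpha\rangle$ as an infinite cyclic group, we put
\[H=\widehat B\rtimes(\Gamma\times\langle\alpha\rangle),\qquad U=V\rtimes\langle\alpha\rangle.\]
For each $\gamma\in\Gamma$, we have $\widehat B=B\oplus\gamma V$. Hence every element of $H$ can be written uniquely as $gu$, and uniquely as $ug$, with $g\in G$ and $u\in U$.

\begin{lemma}\label{lemma:FiniteSets}
The set $U\cap G\alpha G$ is finite, and so is $G\cap UsU$ for every $s\in G$.
\end{lemma}

\begin{proof}
By unique factorisation, these sets have respective cardinalities $[G:G\cap\alpha G\alpha^{-1}]$ and $[U:U\cap sUs^{-1}]$. The first index is finite because $\alpha G\alpha^{-1}$ contains $(1+t+t^2)B\rtimes\Gamma$.

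Let $s=(b,\gamma)$. An element $(v,\alpha^n)\in U$ belongs to $sUs^{-1}$ if and only if $\alpha^nb-b+v\in\gamma V$. Choose $j\geq0$ with $V_j\subseteq\gamma V$ and $b\in V_{-j}$. Choose $n\geq1$ such that $\alpha^n$ acts trivially on the finite group $V_{-j}/V_j$. Then $V_j\rtimes\langle\alpha^n\rangle$ has finite index in $U$ and is contained in $sUs^{-1}$.
\end{proof}

Let $S_0$ be a finite generating set of $G$, and define the finite sets
\[Q=G\cap US_0U,\qquad A=U\cap G\alpha G.\]
For $a\in A$ and $g\in G$, we define $g@a\in G$ and $a\cdot g\in U$ by the equation
\[ag=(g@a)(a\cdot g)\]
in $H$. Then $a\cdot g\in A$, and $q@a\in Q$ whenever $q\in Q$. This gives a Mealy automaton $\MM=(Q,A,\tau)$.

The element $a\cdot q$ determines the coset $Gaq$, so for fixed $q$ it determines $a$. Similarly, $q@a$ determines the coset $aqU$, so for fixed $a$ it determines $q$. Finally, $\tau(q,a)$ determines the product $aq$, and hence both $a$ and $q$. Therefore $\MM$ is bireversible.

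Associativity in $H$ shows that the rule $(aw)\cdot g=(a\cdot g)(w\cdot(g@a))$ defines an action of $G$ on $A^*$. Each $q\in Q$ acts as the corresponding state of $\MM$, and $Q\supseteq S_0$ generates $G$. It only remains to check that this action is faithful.

Suppose that $g=(b,\gamma)$ acts trivially. Then it fixes the word made of $n$ letters $\alpha$, so $\alpha^ng\alpha^{-n}\in G$, that is, $\alpha^nb\in B$. The polynomials $1+t+t^2$ and $1+t^2$ generate the unit ideal of $\ZZ[t^{\pm1}]$, so $b\in(1+t^2)^nB$. As this holds for all $n$, we get $b=0$. The kernel of the action is thus a normal subgroup of $G$ contained in $\Gamma$. It must centralise $B$, and so it is trivial, because $\Gamma$ acts faithfully on $B$. \qed

\begin{example}
Let $B=\FF_p[x^{\pm1},(1+x)^{-1}]$, and let $\ZZ^2$ act by multiplication by $x$ and $1+x$. For $t=x(1+x)$, the module $B$ is free of rank two over $\FF_p[t^{\pm1}]$. Hence $B\rtimes\ZZ^2$ is bireversible. On the other hand, $\FF_p[x^{\pm1},y^{\pm1}]/(f)$ has dimension one and $\FF_p[x^{\pm1},y^{\pm1},z^{\pm1}]/(f)$ has dimension two whenever $f$ is a non-zero non-unit. By Proposition \ref{prop:Dimension}, applied with $B$ equal to the latter module, its semidirect product with $\ZZ^3$ is never bireversible. The same holds for $(\ZZ/p\ZZ)\wr\ZZ^2$.
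\end{example}

\section{Outlook}\label{sec:Outlook}

Theorem \ref{thm:Radical} shows that an infinite solvable bireversible group has an infinite locally finite normal subgroup, but it does not describe the quotient. For metabelian groups, and more generally for nilpotent-by-abelian groups, the theorem provides a locally finite normal subgroup with abelian quotient. We do not know whether every solvable bireversible group is virtually an extension of a locally finite group by an abelian group.

We also do not know whether an infinite amenable bireversible group can be torsion-free. By Proposition \ref{prop:Relative}, every non-trivial stable subgroup of such a group would contain a free subsemigroup of rank two.

\subsection{Finite extensions}
Theorem \ref{thm:Metabelian} is a classification up to finite index. It would be interesting to determine exactly which finite extensions of extended lamplighter groups are bireversible.

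\end{document}
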